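\documentclass[12pt]{article}

\usepackage{amssymb,amsmath,amsthm,enumitem}
\usepackage[round]{natbib}

\renewcommand{\d}{{\rm d}}
\newcommand{\e}{{\rm e}}
\newcommand{\E}{{\mathbb E}}
\newcommand{\R}{{\mathbb R}}
\newcommand{\N}{{\mathbb N}}
\newcommand{\Sym}{{\mathbb S}}
\newcommand{\Fcal}{{\mathcal F}}
\newcommand{\Gcal}{{\mathcal G}}
\newcommand{\Pcal}{{\mathcal P}}
\newcommand{\Qcal}{{\mathcal Q}}
\newcommand{\Pol}{{\rm Pol}}
\newcommand{\Id}{{\rm Id}}
\newcommand{\ind}[1]{{\boldsymbol 1_{\{#1\}}}}
\DeclareMathOperator{\tr}{Tr}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{example}[theorem]{Example}
\newtheorem{remark}[theorem]{Remark}

\begin{document}

\title{A Short Existence Proof for Polynomial Diffusions}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
This paper gives a short proof of the existence theorem of Filipovi\'c and
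Larsson for polynomial diffusions on semialgebraic state spaces. Outside the
state space we lower the eigenvalues of the diffusion matrix by the square root
of the constraint violation. Invariance then follows from It\^o's formula, and
the only other tool is Skorokhod's existence theorem on $\R^d$. A supplementary
argument shows that the algebraic hypothesis of the theorem can be deleted.
\end{abstract}

\section{Introduction}

This paper gives an elementary construction of polynomial diffusions on state
spaces defined by polynomial equations and inequalities. These diffusions have
affine drift and a diffusion matrix of degree at most two, so their conditional
moments can be read off from a matrix exponential. This makes them convenient
factor processes in finance, provided one knows that the chosen coefficients
admit a process that stays in the chosen state space.

The basic result on this question is \citet[Theorem~5.3]{FL}. It provides a
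solution for every initial law, and asserts that this solution spends zero time
on the boundary. We prove it in full (Theorem~\ref{T:existence}). The proof
extends the coefficients beyond the state space by an explicit formula and takes
any solution of the extended equation on $\R^d$. For each constraint $p\ge0$,
the process $(p^-)^3(X)$ is then a nonnegative local supermartingale that starts
at zero, and so it vanishes.

We add two complements, neither of which is needed for that proof. First, the
hypothesis on polynomial ideals, which Filipovi\'c and Larsson verify in
examples by real algebraic geometry, is superfluous (Theorem~\ref{T:noG2}).
Second, their moment argument for uniqueness in law can be carried out in a few
lines (Theorem~\ref{T:unique}).

The original existence proof is in \citet[Appendices~A and~E]{FL}. It
establishes a positive maximum principle on a submanifold and solves a
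martingale problem on a one-point compactification. It then proves path
continuity, recovers a Brownian motion and excludes explosion. Finally it shows
that the local time of $p(X)$ at zero vanishes, and applies a nonnegativity
criterion derived from Tanaka's formula. Here all of these steps are replaced by
one inequality and the classical existence theorem on $\R^d$. A second route is
offered by \citet{ABI}, who characterize invariance of an arbitrary closed set
by its normal cones; see \citet{AT} for Hilbert spaces. Their sufficiency proofs
also pass through the positive maximum principle and an existence theorem on the
closed set itself. To reach Theorem~\ref{T:existence} in this way one must in
addition verify their conditions on the normal cones of the state space, and
treat the time spent on the boundary separately. We use no invariance theorem,
maximum principle or local time in proving Theorem~\ref{T:existence}.

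Several of our ingredients come from earlier work. From \citet{FL} we keep the
plan of modifying the coefficients off the state space, the positive part of a
symmetric matrix, the drift correction by a right inverse of the Jacobian of the
equality constraints, and the factorization~\eqref{eq:h}. Proving nonnegativity
by applying It\^o's formula to a smoothed negative part is a classical device.
Short constructions are known when the noise in a coordinate can be switched off
as soon as that coordinate is negative; see \citet{FM} for affine diffusions and
\citet[Section~3.2]{GM} for the simplex. Our contribution is the eigenvalue
shift, which gives such a construction on every state space covered by the
theorem. We have not seen this shift, or Theorem~\ref{T:noG2}, elsewhere.

Section~\ref{S:def} fixes the setting. Section~\ref{S:existence} states the
existence results and explains the shift, and Section~\ref{S:unique} deals with
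uniqueness. The existence proofs are in the appendix, where
Section~\ref{A:existence} contains the entire proof of
Theorem~\ref{T:existence}.

Our notation is as follows. The polynomials on $\R^d$ of degree at most $n$ form
the space $\Pol_n(\R^d)$. We write $\Sym^d$ for the symmetric $d\times d$
matrices, ordered by the positive semidefinite cone $\Sym^d_+$. Vectors carry
the Euclidean norm and matrices the operator norm. For $y\in\R$ let
$y^\pm=\max(\pm y,0)$. For $A\in\Sym^d$, the matrix $A^+$ is obtained by
replacing each eigenvalue $\lambda$ with $\lambda^+$. The maps $A\mapsto A^+$
and $A\mapsto(A^+)^{1/2}$ are continuous, being locally uniform limits of
polynomials in $A$.

\section{Polynomial diffusions and their state spaces}\label{S:def}

Let $a:\R^d\to\Sym^d$ have entries in $\Pol_2(\R^d)$, let $b:\R^d\to\R^d$ have
entries in $\Pol_1(\R^d)$, and put
\[
\Gcal f=\frac12\tr(a\,\nabla^2f)+b^\top\nabla f .
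\]
Two finite sets of polynomials $\Pcal$ and $\Qcal$ determine the state space $E$
through
\begin{align*}
M&=\{x\in\R^d: q(x)=0\text{ for all }q\in\Qcal\},\\
E&=\{x\in M: p(x)\ge0\text{ for all }p\in\Pcal\}.
\end{align*}
We look for $E$-valued weak solutions of
\begin{equation}\label{eq:SDE}
\d X_t=b(X_t)\,\d t+\sigma(X_t)\,\d W_t ,
\end{equation}
where $W$ is a $d$-dimensional Brownian motion and
$\sigma:\R^d\to\R^{d\times d}$ is continuous with $\sigma\sigma^\top=a$ on $E$.

The operator $\Gcal$ maps each $\Pol_n(\R^d)$ into itself. Following
\citet{FL}, we call it \emph{polynomial on $E$} if $\Gcal f$ vanishes on $E$
whenever the polynomial $f$ does. It then also acts on restrictions of
polynomials to $E$, without raising their degree.

We take for granted It\^o calculus and the following theorem of Skorokhod; see
\citet[Theorem~5.3.10]{EK}. It involves no state constraint.

\begin{theorem}\label{T:Skorokhod}
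Let $\beta:\R^d\to\R^d$ and $\sigma:\R^d\to\R^{d\times d}$ be continuous, with
$\|\beta(x)\|+\|\sigma(x)\|\le C(1+\|x\|)$ for some constant $C$. Then the
equation $\d X_t=\beta(X_t)\,\d t+\sigma(X_t)\,\d W_t$, $t\ge0$, has a weak
solution for every initial law on $\R^d$.
\end{theorem}

\section{Existence}\label{S:existence}

The next statement is \citet[Theorem~5.3]{FL}, with the same labels for the
hypotheses. The only difference is that \eqref{eq:zero} is asserted there for a
suitably chosen solution, and here for all of them. We prove it in
Section~\ref{A:existence}.

\begin{theorem}\label{T:existence}
Assume that
\begin{enumerate}[label={\rm(G\arabic*)}]
\item\label{G1} at each point of $M$, the gradients $\nabla q$, $q\in\Qcal$, are
linearly independent;
\item\label{G2} for each $p\in\Pcal$, every polynomial that vanishes on
$M\cap\{p=0\}$ lies in the ideal generated by $\Qcal\cup\{p\}$;
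\end{enumerate}
and that
\begin{enumerate}[label={\rm(A\arabic*)},start=0]
\item\label{A0} $a(x)\in\Sym^d_+$ for $x\in E$;
\item\label{A1} each $p\in\Pcal$ satisfies $a\nabla p=0$ on $M\cap\{p=0\}$ and
$\Gcal p>0$ on $E\cap\{p=0\}$;
\item\label{A2} each $q\in\Qcal$ satisfies $a\nabla q=0$ and $\Gcal q=0$ on $M$.
\end{enumerate}
Then $\Gcal$ is polynomial on $E$. There is a continuous
$\sigma:\R^d\to\R^{d\times d}$ with $\sigma\sigma^\top=a$ on $E$ for which
\eqref{eq:SDE} has an $E$-valued solution with any prescribed initial law on
$E$. Every $E$-valued solution satisfies, almost surely,
\begin{equation}\label{eq:zero}
\int_0^\infty\ind{p(X_s)=0}\,\d s=0,\qquad p\in\Pcal .
\end{equation}
\end{theorem}

We use \ref{G2} only through one consequence. Applied to the components of
$a\nabla p$, it gives, by \ref{A1}, a vector of polynomials $h_p$ with
\begin{equation}\label{eq:h}
a\nabla p=h_p\,p\quad\text{on }M .
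\end{equation}

The idea of the proof is easiest to see when $E=\{p\ge0\}$. Suppose the
diffusion matrix is extended beyond $E$ as $\widehat a$. The process
$(p^-)^3(X)$ has nonpositive drift if, on $\{p<0\}$, the drift of $p(X)$ exceeds
$\nabla p^\top\widehat a\,\nabla p/|p|$. Near the boundary the drift of $p(X)$
is positive, so we want this ratio to tend to zero. The choice
$\widehat a=(a-\delta\,\Id)^+$ satisfies $\widehat a\le a^2/\delta$, and
$\nabla p^\top a^2\nabla p=O(p^2)$ by \eqref{eq:h}. With $\delta=\sqrt{p^-}$ the
ratio is therefore $O(|p|^{1/2})$, while $\widehat a=a$ on $E$. Without the
shift the ratio need not tend to zero.

\begin{example}
Let $d=2$, $\Qcal=\emptyset$, $\Pcal=\{p\}$ with $p(x)=x_1$, and
\[
a(x)=\begin{pmatrix}x_1&x_1\\x_1&x_1+x_2^2\end{pmatrix},\qquad
b(x)=\begin{pmatrix}\beta\\0\end{pmatrix},\qquad\beta>0 .
\]
The hypotheses of Theorem~\ref{T:existence} hold. On the parabola $x_1=-x_2^2$
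we have $a=|p|B$ with
$B=-\left(\begin{smallmatrix}1&1\\1&0\end{smallmatrix}\right)$. Hence
$\nabla p^\top a^+\nabla p=\kappa|p|$ there, where $\kappa=(B^+)_{11}>0$. If
$\beta<\kappa$, the extension $a^+$ thus gives $(p^-)^3$ a positive drift at
points arbitrarily close to the origin.
\end{example}

\begin{remark}
The proof never differentiates $a$ or $b$. Existence and \eqref{eq:zero}
therefore hold for continuous coefficients such that $\|a\|^{1/2}+\|b\|$ grows
at most linearly, and for constraints of class $C^2$, provided \ref{G2} is
replaced by \eqref{eq:h} with continuous $h_p$.
\end{remark}

In the polynomial setting, an adequate local substitute for \eqref{eq:h} follows
from the other hypotheses. This leads to the following strengthening, which is
proved in Section~\ref{A:noG2}.

\begin{theorem}\label{T:noG2}
Theorem~\ref{T:existence} remains true if \ref{G2} is omitted.
\end{theorem}

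\section{Uniqueness}\label{S:unique}

The companion of the existence theorem is \citet[Theorem~4.2]{FL}. We keep its
proof by moments. The exponential moments, obtained there from a stochastic
comparison theorem of Hajek, come here from a standard supermartingale.

\begin{theorem}\label{T:unique}
Suppose $\|a(x)\|\le C(1+\|x\|)$ on $E$ for some constant $C$. Then all
$E$-valued solutions of \eqref{eq:SDE} with a given starting point $x_0$ have
the same law.
\end{theorem}

\begin{proof}
The function $r(x)=(1+\|x\|^2)^{1/2}$ has bounded first and second derivatives,
so $\Gcal r\le Kr$ and $\nabla r^\top a\nabla r\le Kr$ on $E$ for some $K>0$.
Let $\theta_t=\e^{-2Kt}$ and $Y_t=\exp(\theta_t\,r(X_t))$. By It\^o's formula
the drift of $Y$ is at most $Y_t\,\theta_t\,r(X_t)(-2K+K+K/2)\le0$. Hence
$\E[Y_t]\le\e^{r(x_0)}$, and each moment of $X_t$ is locally bounded in $t$.

For $f\in\Pol_n(\R^d)$, define $\e^{t\Gcal}f$ by exponentiating $\Gcal$ on this
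finite-dimensional space. The process $(\e^{(T-t)\Gcal}f)(X_t)$, $t\le T$, has
zero drift, and the moment bounds make it a martingale. Thus
$\E[f(X_T)\mid\Fcal_t]=(\e^{(T-t)\Gcal}f)(X_t)$. By successive conditioning, all
mixed moments of $(X_{t_1},\dots,X_{t_k})$ depend only on $\Gcal$ and $x_0$. By
H\"older's inequality, every linear functional of this vector has a finite
moment generating function near zero, so its moments determine its law. The
Cram\'er--Wold theorem finishes the proof.
\end{proof}

\appendix

\section{Proof of Theorem~\ref{T:existence}}\label{A:existence}

\paragraph{Step 1: Extension of the coefficients.}
Write $\Qcal=\{q_1,\dots,q_m\}$ and let $J$ be the matrix with rows
$\nabla q_i^\top$. By \ref{G1}, the open set $U=\{\det JJ^\top\ne0\}$ contains
$M$. On $U$, the matrix $R=J^\top(JJ^\top)^{-1}$ is a right inverse of $J$, and
$\Pi=\Id-RJ$ is the orthogonal projection onto $\ker J$. Define continuous maps
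on $U$ by
\[
\delta=\sum_{p\in\Pcal}\sqrt{p^-},\qquad
\widehat a=(\Pi a\Pi-\delta\,\Id)^+,\qquad
\widehat b=b-Rc,
\]
where $c_i=\frac12\tr(\widehat a\,\nabla^2q_i)+b^\top\nabla q_i$. If
$\Qcal=\emptyset$, read $U=\R^d$, $\Pi=\Id$ and $\widehat b=b$. Let
$\widehat\Gcal$ be the operator with coefficients $\widehat a$ and $\widehat b$.
Since $\Pi\nabla q_i=0$, $\delta\ge0$ and $JRc=c$, we have
\begin{equation}\label{eq:q}
\widehat a\,\nabla q=0\quad\text{and}\quad\widehat\Gcal q=0
\quad\text{on }U,\qquad q\in\Qcal .
\end{equation}
On $M$, condition \ref{A2} gives $Ja=0$, and hence $\Pi a\Pi=a$. On $E$ we also
have $\delta=0$. So $\widehat a=a$ on $E$ by \ref{A0}, and then
$c_i=\Gcal q_i=0$ and $\widehat b=b$ on $E$.

\paragraph{Step 2: The main inequality.}
Let $p\in\Pcal$. The function $(p^-)^3$ is $C^2$, and its first and second
derivatives vanish on $\{p\ge0\}$. On $M\cap\{p<0\}$ we have $0<|p|\le\delta^2$.
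Since $\delta(\lambda-\delta)^+\le\lambda^2$ for all real $\lambda$, we also
have $\widehat a\le a^2/\delta$ there, and \eqref{eq:h} gives
\[
\nabla p^\top\widehat a\,\nabla p\le\frac{\|a\nabla p\|^2}{\delta}
=\frac{p^2\|h_p\|^2}{\delta}\le|p|\,\delta\,\|h_p\|^2 .
\]
Therefore, on $M\cap\{p<0\}$,
\begin{equation}\label{eq:key}
\widehat\Gcal(p^-)^3
=-3p^2\,\widehat\Gcal p+3|p|\,\nabla p^\top\widehat a\,\nabla p
\le-3p^2\big(\widehat\Gcal p-\delta\|h_p\|^2\big).
\end{equation}
Let $O$ be the open set of points of $U$ at which $\|\widehat b-b\|<1$ and at
which every $p\in\Pcal$ satisfies $p>0$ or $\widehat\Gcal p>\delta\|h_p\|^2$. By
Step~1 and \ref{A1}, it contains $E$. By \eqref{eq:key},
\begin{equation}\label{eq:p}
\widehat\Gcal(p^-)^3\le0\quad\text{on }M\cap O,\qquad p\in\Pcal .
\end{equation}

\paragraph{Step 3: Existence and invariance.}
Since $E$ is closed, there is a continuous $\chi:\R^d\to[0,1]$ that equals one
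on $E$ and whose support is contained in $O$. Put $\beta=\chi\widehat b$ and
$\sigma=(\chi\widehat a)^{1/2}$, where products with $\chi$ are taken to be zero
outside $O$. These maps are continuous on $\R^d$. They grow at most linearly,
because $\|\widehat a\|\le\|a\|$ and $\|\widehat b\|\le\|b\|+1$ on $O$. Given an
initial law on $E$, let $X$ be a solution provided by
Theorem~\ref{T:Skorokhod}. For $f\in C^2(\R^d)$,
\[
f(X_t)=f(X_0)+\int_0^t(\chi\,\widehat\Gcal f)(X_s)\,\d s
+\int_0^t(\nabla f^\top\sigma)(X_s)\,\d W_s .
\]
For $f=q\in\Qcal$ both integrands vanish by \eqref{eq:q}, so $X$ stays in $M$.
For $f=(p^-)^3$ we then have $f(X_0)=0$, $f(X_t)\ge0$, and a nonpositive drift
by \eqref{eq:p}. The stochastic integral is thus a nonnegative local martingale
starting at zero. It must vanish, and so must $f(X)$. Hence $X$ stays in $E$. As
$\beta=b$ and $\sigma\sigma^\top=a$ on $E$, it solves \eqref{eq:SDE}.

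\paragraph{Step 4: Time spent on the boundary.}
Let $X$ be any $E$-valued solution, let $p\in\Pcal$, and set
$f_n=-\e^{-np}/n$. On $E$ we have $-1/n\le f_n\le0$ and
\[
\Gcal f_n=\e^{-np}\,\Gcal p-\frac n2\,\e^{-np}\,\nabla p^\top a\nabla p
\ \longrightarrow\ \ind{p=0}\,\Gcal p\qquad(n\to\infty).
\]
Indeed, $|\nabla p^\top a\nabla p|\le p\,\|h_p\|\|\nabla p\|$ by \eqref{eq:h},
while $np\,\e^{-np}$ is at most one and tends to zero. This also shows that the
convergence is bounded on bounded subsets of $E$. For $k\in\N$ let
$\tau_k=k\wedge\inf\{t:\|X_t\|\ge k\}$. Bounded convergence and It\^o's formula
give
\[
\E\left[\int_0^{\tau_k}\ind{p(X_s)=0}\,\Gcal p(X_s)\,\d s\right]
=\lim_{n\to\infty}\E\big[f_n(X_{\tau_k})-f_n(X_0)\big]=0 .
\]
Since $\Gcal p>0$ on $E\cap\{p=0\}$ and $\tau_k\to\infty$, this proves
\eqref{eq:zero}.

\paragraph{Step 5: The polynomial property.}
Let the polynomial $f$ vanish on $E$, and let $X$ be an $E$-valued solution
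starting at $x\in E$. As $f(X)=0$, the finite variation process
$\int_0^t\Gcal f(X_s)\,\d s$ is a continuous local martingale, and hence zero.
Its derivative at $t=0$ is $\Gcal f(x)$, which therefore vanishes. \qed

\section{Proof of Theorem~\ref{T:noG2}}\label{A:noG2}

In this section we assume only \ref{G1} and \ref{A0}--\ref{A2}. The following
lemma takes the place of \eqref{eq:h}.

\begin{lemma}\label{L:local}
Let $p\in\Pcal$ and $\overline x\in E\cap\{p=0\}$. Then $\overline x$ has an
open neighborhood $V$ in $\R^d$ with one of the following properties.
\begin{enumerate}[label={\rm(\roman*)}]
\item\label{reg} For some constant $C$, we have $\|a\nabla p\|\le C|p|$ on
$M\cap V$.
\item\label{sing} We have $p\ge0$ on $M\cap V$, and there is a polynomial $F$
with $F=0$ on $M\cap\{p=0\}$ and $\nabla F^\top a\nabla F>0$ on $V$.
\end{enumerate}
\end{lemma}

\begin{proof}
By \ref{G1}, $M$ is a smooth manifold. If $\nabla p(\overline x)$ is not in the
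span of the $\nabla q_i(\overline x)$, then $p$ can be taken as one of the local
coordinates on $M$ near $\overline x$. The smooth map $a\nabla p$ vanishes where
this coordinate does, so the mean value theorem gives \ref{reg}.

Otherwise, after subtracting a linear combination of the $q_i$ from $p$, we may
assume that $\nabla p(\overline x)=0$. By \ref{A2}, this changes none of $p$,
$a\nabla p$ and $\Gcal p$ on $M$. With $H=\nabla^2p(\overline x)$ we now have
$\tr(a(\overline x)H)=2\Gcal p(\overline x)>0$. By \ref{A0}, the matrix
$a(\overline x)$ therefore has a unit eigenvector $u$ with eigenvalue
$\lambda>0$ and $u^\top Hu>0$. Since $Ja=0$ on $M$, the vector $u$ is tangent to
$M$ at $\overline x$.

Let $F=u^\top a\nabla p$, which vanishes on $M\cap\{p=0\}$ by \ref{A1}. As
$\nabla p(\overline x)=0$, we have $\nabla F(\overline x)=\lambda Hu$. At
$\overline x$ this gives
\[
u^\top\nabla F>0\qquad\text{and}\qquad
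\nabla F^\top a\nabla F\ge\lambda\,(u^\top\nabla F)^2>0 .
\]
Hence $\nabla F^\top a\nabla F>0$ near $\overline x$.

It remains to see that $p\ge0$ on $M$ near $\overline x$. Choose local
coordinates $(s,y)$ on $M$, centered at $\overline x$, such that the $s$-axis
has velocity $u$ at $\overline x$. At the origin we have $\partial_sF>0$,
$p=\partial_sp=0$ and $\partial_s^2p=u^\top Hu>0$. We can thus choose first
$\varepsilon>0$ and then $\eta>0$ such that
\[
\partial_sF(s,y)>0\quad\text{and}\quad p(\pm\varepsilon,y)>0
\qquad\text{for }|s|\le\varepsilon,\ \|y\|<\eta .
\]
If $p(s,y)<0$ at such a point, then $p(\cdot,y)$ has two zeros in
$(-\varepsilon,\varepsilon)$. Both are zeros of the strictly increasing function
$F(\cdot,y)$, which is impossible. So \ref{sing} holds.
\end{proof}

We now return to Section~\ref{A:existence}, where \eqref{eq:h} was used only in
Steps~2 and~4.

The purpose of Step~2 was to find an open set $O$ with $E\subseteq O\subseteq U$
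on which $\|\widehat b-b\|<1$ and for which \eqref{eq:p} holds. Since $\Pcal$ is
finite, it is enough to show, for each $\overline x\in E$ and $p\in\Pcal$, that
$\widehat\Gcal(p^-)^3\le0$ on $M$ near $\overline x$. If $p(\overline x)>0$, or
in case \ref{sing} of Lemma~\ref{L:local}, we have $p\ge0$ on $M$ near
$\overline x$, and the left-hand side is zero. In case \ref{reg}, the derivation
of \eqref{eq:key} applies with $C$ in place of $\|h_p\|$, and
$\widehat\Gcal p-\delta C^2>0$ near $\overline x$.

For Step~4, by passing to a countable subcover it is enough to show that $X$
spends zero time in $\{p=0\}$ within some neighborhood of each
$\overline x\in E\cap\{p=0\}$. In case \ref{reg}, take a smooth $\psi\ge0$ with
compact support in $V$ and $\psi(\overline x)>0$. Since $\|a\nabla p\|\le Cp$ on
$E\cap V$,
\[
\Gcal(\psi f_n)=\psi\,\Gcal f_n+f_n\,\Gcal\psi+\e^{-np}\,\nabla\psi^\top a\nabla p
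\ \longrightarrow\ \psi\,\ind{p=0}\,\Gcal p
\]
boundedly on $E$. The argument of Step~4, applied to $\psi f_n$, shows that $X$
spends zero time in $\{\psi>0\}\cap\{p=0\}$. In case \ref{sing}, we use that
$\int_0^\infty\ind{Z_s=0}\,\d\langle Z\rangle_s=0$ for every continuous
semimartingale $Z$, by the occupation times formula
\citep[Corollary~VI.1.6]{RY}. For $Z=F(X)$ this reads
\[
\int_0^\infty\ind{F(X_s)=0}\,(\nabla F^\top a\nabla F)(X_s)\,\d s=0 .
\]
The integrand is nonnegative, and it is positive whenever
$X_s\in V\cap\{p=0\}$. Hence $X$ spends zero time in that set. \qed

\end{document}
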